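\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ca}{\mathrm{C}^*}
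\newcommand{\cmax}{\mathrm{C}^*_{\mathrm{max}}}
\newcommand{\Tl}{\mathcal{T}_{\lambda}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cspan}{\overline{\operatorname{span}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Residual finite dimensionality]{Residual finite dimensionality for semigroup operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If every element of a submonoid $P$ of a group has finitely many divisors, then the tensor algebra of $P$ is residually finite dimensional (RFD). Clou\^atre and Dor-On, and later Katsoulis, proved that its maximal $\ca$-cover is also RFD under additional hypotheses of amenability type. We show that the finite divisor property alone is not enough. For the monoid $\SL_n(\bN)$, the maximal $\ca$-cover is RFD if and only if $n\le 2$, and for $n\ge 3$ it has no faithful trace. The same failure occurs for a finitely presented right LCM monoid with nuclear Toeplitz algebra. The obstruction is a form of relative property (T) for representations of non-selfadjoint algebras. In the opposite direction, we use Fell's absorption principle to show that the finite divisor property does suffice when the tensor algebra has the completely contractive approximation property. Together the two methods characterize amenability: a group $\Gamma$ is amenable if and only if the maximal $\ca$-cover is RFD for every submonoid with the finite divisor property of every metabelian-by-$\Gamma$ group.
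\end{abstract}

\maketitle

\section{Introduction}

A $\ca$-algebra is \textit{residually finite dimensional} (RFD) if its finite dimensional representations separate its points. For the full $\ca$-algebra of a finitely generated group, this is much stronger than residual finiteness of the group. Choi \cite{Cho} established the property for free groups, and it follows for $\SL_2(\bZ)$. On the other hand, Bekka \cite{Bek} proved that $\ca(\SL_n(\bZ))$ is not RFD when $n\ge 3$.

For a submonoid $P$ of a group, the corresponding question concerns the tensor algebra $\Tl(P)^+$, i.e., the norm closed algebra generated by the left regular representation of $P$, and its maximal $\ca$-cover $\cmax(\Tl(P)^+)$. The maximal cover of an operator algebra is RFD exactly when every completely contractive representation is a pointwise strong-$*$ limit of finite dimensional ones \cite[Theorem 1.2]{CD}. Clou\^atre and Ramsey \cite{CR} asked whether this happens as soon as the algebra itself is RFD, meaning that it embeds completely isometrically in a product of matrix algebras. Hartz \cite{Har} constructed an operator algebra for which it does not. For semigroup algebras, the natural hypothesis is the \textit{finite divisor property} (FDP): every $p\in P$ has only finitely many factorizations $p=qr$. It guarantees that $\Tl(P)^+$ is RFD. The following result on the maximal cover was proved by Clou\^atre and Dor-On for independent monoids with $Q$ left amenable. Katsoulis obtained the general form from his version of Fell's absorption principle.

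\begin{proposition}[{\cite[Theorem 5.7]{CD}, \cite[Theorem 5.8]{Kat}}]\label{P:known}
Let $P\subseteq G$ and $Q\subseteq H$ be countable submonoids of groups. Suppose that $H$ is amenable, that $Q$ is left reversible with FDP, and that some homomorphism $G\to H$ restricts to a finite-to-one map $P\to Q$. Then $\cmax(\Tl(P)^+)$ is RFD.
\end{proposition}

\noindent (Left reversibility means that any two principal right ideals intersect.) Already the case $Q=\bN$ covers every finitely generated submonoid with homogeneous relations, however complicated the group it generates. This makes it natural to ask whether FDP alone is sufficient, with amenability needed only for the method of proof. As far as we know this has remained undecided. We show that FDP is not sufficient, and that the failure occurs for a very familiar monoid. Theorem~\ref{T:SLn} is a semigroup counterpart of Bekka's theorem:
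\[
\cmax\big(\Tl(\SL_n(\bN))^+\big)\ \text{ is RFD if and only if }\ n\le 2 .
\]
Here $\SL_n(\bN)$ is the monoid of matrices with non-negative integer entries and determinant one, which has FDP for every $n$. When $n\geq 3$ the maximal cover does not even have a faithful trace. Theorem~\ref{T:amen} then identifies the role of amenability: \textit{a group $\Gamma$ is amenable if and only if $\cmax(\Tl(P)^+)$ is RFD for every FDP submonoid $P$ of every metabelian-by-$\Gamma$ group}. Nuclearity of the Toeplitz algebra is no substitute for amenability, since Theorem~\ref{T:LCM} gives a counterexample which is finitely presented, is right LCM and has a nuclear Toeplitz algebra.

The positive half of these results is in Section~\ref{S:positive}. Theorem~\ref{T:CCAP} shows that FDP suffices whenever $\Tl(P)^+$ has the completely contractive approximation property. This removes left reversibility from Proposition~\ref{P:known}. It also applies to all FDP submonoids of $\GL_2(\bC)$ and to Thompson's monoid.

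The negative half rests on Theorem~\ref{T:Kazhdan}, which says that in any representation of a suitable tensor algebra, certain almost fixed vectors are close to fixed vectors. Its model is Kazhdan's argument for $\bZ^2\rtimes\SL_2(\bZ)$, in the form given by Burger \cite{Bur} and Shalom \cite{Sha}; see also \cite{CT}. That argument compares the spectral measures of a few sectors in a torus. Commuting contractions have no spectral measure, and we use bounded analytic functions in place of the indicator functions of sectors. On the space of fixed vectors, a relation $sxt=xu$, which is compatible with FDP, turns into $sxt=x$, which is not. A relation of the latter kind underlies Hartz's example, and it provides our obstruction to faithful traces. The idea that rigidity of an abelian subgroup should obstruct completely contractive approximations comes from Ozawa and Popa \cite{OP}.

A final section contains one more example and an open problem.

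\section{Maximal $\ca$-covers and semigroup coactions}\label{S:prelim}

We collect here the notation and the results that we need from \cite{CD, CR, Kat}. For dilation theory we refer to \cite{Pau}, and for approximation properties to \cite{BO}.

Operator algebras and their homomorphisms are unital, \textit{representations} are completely contractive, and tensor products are spatial. We have $0\in\bN$. The \textit{maximal $\ca$-cover} $\cmax(\A)$ is the $\ca$-algebra generated by a completely isometric copy of $\A$ to which every representation of $\A$ extends as a $*$-representation. We use the same symbol for the extension. Note that a separable RFD $\ca$-algebra has a faithful tracial state.

\begin{proposition}[{\cite[Theorem 5.1]{CR}}]\label{P:fd}
If $\A$ is a finite dimensional operator algebra, then $\cmax(\A)$ is RFD.
\end{proposition}

Let $P$ be a submonoid of a discrete group $G$. We write $l_g$, $g\in G$, for the left regular representation of $G$, and $L_p$, $p\in P$, for the restriction of $l_p$ to $\ell^2(P)$. The isometries $L_p$ generate the Toeplitz $\ca$-algebra $\Tl(P)$, and their closed linear span is $\Tl(P)^+$. For a representation $\sigma$ of $\Tl(P)^+$ we abbreviate $\sigma(L_p)$ to $\sigma_p$. We use Fell's absorption principle in the following form.

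\begin{proposition}[{\cite[proof of Proposition 3.2, and Corollary 5.3]{Kat}}]\label{P:Fell}
The assignments $L_p\mapsto L_p\otimes l_p$ and $\Delta_P\colon L_p\mapsto L_p\otimes L_p$ extend to completely isometric homomorphisms on $\Tl(P)^+$.
\end{proposition}

A non-empty set $F\subseteq P$ is \textit{hereditary} if $pq\in F$ implies $p,q\in F$. If $P$ has FDP, then every finite subset of $P$ lies in a finite hereditary set.

\begin{definition}[cf.\ \cite{CD}]
A \textit{coaction} of $P$ on an operator algebra $\A$ is a completely isometric homomorphism $\delta\colon\A\to\A\otimes\Tl(P)^+$ for which the subspaces $\A_p=\{a\mid\delta(a)=a\otimes L_p\}$ have dense span. For hereditary $F$ we put $\J_F=\cspan\{\A_p\mid p\notin F\}$, which is a proper ideal. If $P$ has FDP, we call the coaction \textit{RFD} when $\cmax(\A/\J_F)$ is RFD for every finite hereditary $F$.
\end{definition}

By Proposition~\ref{P:fd}, a coaction is RFD if all the $\A_p$ are finite dimensional. This applies in particular to $\Delta_P$.

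\section{Finite dimensional approximations and Fell's absorption principle}\label{S:positive}

We begin with a general way of converting linear approximations of the identity map into approximations of representations. Maximal dilations were used for a related purpose in \cite{CD}.

\begin{proposition}\label{P:linear}
Let $\A$ be an operator algebra and let $\Phi_i\colon\A\to\A$ be a net of completely contractive linear maps converging to the identity in the point-norm topology. Suppose that each $\Phi_i$ vanishes on a proper closed ideal $\J_i$. Then the canonical $*$-homomorphism
\[
\cmax(\A)\longrightarrow\prod_i\cmax(\A/\J_i)
\]
is injective.
\end{proposition}

\begin{proof}
Let $\pi$ be a faithful $*$-representation of $\cmax(\A)$ on $\cK$. By \cite{DM}, $\pi|_\A$ dilates to a representation $\sigma$ on $\cH\supseteq\cK$ which is maximal, i.e., $\cH$ reduces every representation that dilates $\sigma$. By Sarason's lemma, $\cK=\cM\ominus\cN$ for $\sigma(\A)$-invariant subspaces $\cN\subseteq\cM$.

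The map $\sigma\Phi_i$ factors through a complete contraction on $\A/\J_i$. Hence \cite[Theorems 8.2 and 8.4]{Pau} provide a representation $\rho_i$ of $\A$ on $\cH_i$ which vanishes on $\J_i$, and contractions $V_i,W_i\colon\cH\to\cH_i$, such that
\[
\sigma(\Phi_i(a))=W_i^*\rho_i(a)V_i,\qquad a\in\A .
\]
Since $W_i^*V_i\to I$ in norm, we have $\|V_i-W_i\|\to0$.

Consider the $\rho_i(\A)$-invariant subspaces
\[
\cN_i=\cspan\,\rho_i(\A)V_i\cN\ \subseteq\ \cM_i=\cspan\,\rho_i(\A)V_i\cM .
\]
Clearly $V_i\cM\subseteq\cM_i$. Since $\Phi_i$ takes its values in $\A$, we also have $W_i^*\cM_i\subseteq\cM$, that is, $W_i\cM^\perp\subseteq\cM_i^\perp$. Therefore
\[
P_{\cM_i}V_i-V_iP_\cM=P_{\cM_i}(V_i-W_i)P_{\cM^\perp}\longrightarrow0
\]
in norm, and the same holds for $\cN$. If $E_i$ is the projection onto $\cM_i\ominus\cN_i$, it follows that $\|E_iV_i-V_iP_\cK\|\to0$. The compression $\pi_i$ of $\rho_i$ to the range of $E_i$ is a representation which vanishes on $\J_i$.

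Form the Hilbert space ultraproduct of the $\cH_i$ along an ultrafilter containing the tails of the net, and let $\rho$, $\pi'$, $E$ and $V$ be induced by $\rho_i$, $\pi_i$, $E_i$ and $V_i$. Then $V$ is an isometry on $\cH$ with $V^*\rho(a)V=\sigma(a)$ and $EV=VP_\cK$. By maximality, $\rho(a)V=V\sigma(a)$ and $\rho(a)^*V=V\sigma(a)^*$ for $a\in\A$. So for $\xi\in\cK$,
\[
\pi'(a)V\xi=E\rho(a)V\xi=VP_\cK\sigma(a)\xi=V\pi(a)\xi ,
\]
and similarly $\pi'(a)^*V\xi=V\pi(a)^*\xi$. Thus $\pi$ is a direct summand of the $*$-representation $\pi'$ of $\cmax(\A)$. An element annihilated by every $\pi_i$ is annihilated by $\pi'$, hence by $\pi$, and so it is zero.
\end{proof}

An operator space has the \textit{completely contractive approximation property} (CCAP) if its identity map is a point-norm limit of finite rank complete contractions. For a finitely supported function $\varphi$ on $P$, let $m_\varphi$ be the finite rank map on $\Tl(P)^+$ given by $m_\varphi(L_p)=\varphi(p)L_p$. The comultiplication $\Delta_P$ lets us use Haagerup's averaging argument (see \cite[Section 12.3]{BO}) for semigroups.

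\begin{lemma}\label{L:mult}
If $\Tl(P)^+$ has the CCAP, then there is a net of finitely supported functions $\varphi_i$ on $P$ with $\varphi_i\to1$ pointwise and $\|m_{\varphi_i}\|_{cb}\le1$.
\end{lemma}

\begin{proof}
Let $\Psi_i\to\id$ be finite rank complete contractions. After a small perturbation and a rescaling, we may assume that their ranges lie in the linear span of the $L_p$. Then the functions $\varphi_i(p)=\langle\Psi_i(L_p)\delta_e,\delta_p\rangle$ are finitely supported and converge pointwise to $1$. The isometry $V\delta_q=\delta_q\otimes\delta_q$ satisfies $V^*(L_p\otimes L_p)V=L_p$, and $V^*(L_r\otimes L_p)V=0$ for $r\ne p$ by right cancellation. Hence
\[
m_{\varphi_i}(a)=V^*\big((\Psi_i\otimes\id)\Delta_P(a)\big)V ,
\]
which is completely contractive by Proposition~\ref{P:Fell}.
\end{proof}

\begin{theorem}\label{T:CCAP}
Let $P$ be a submonoid of a group. Assume that $P$ has FDP and that $\Tl(P)^+$ has the CCAP. Then $\cmax(\A)$ is RFD for every operator algebra $\A$ with an RFD coaction of $P$. In particular, $\cmax(\Tl(P)^+)$ is RFD.
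\end{theorem}

\begin{proof}
Let $\delta$ be the coaction and let $\varphi_i$ be as in Lemma~\ref{L:mult}. The map $\id\otimes m_{\varphi_i}$ multiplies $\delta(\A_p)$ by $\varphi_i(p)$, so it preserves $\delta(\A)$. The complete contractions $\Phi_i=\delta^{-1}(\id\otimes m_{\varphi_i})\delta$ converge pointwise to the identity of $\A$. Moreover $\Phi_i$ vanishes on $\J_{F_i}$, where $F_i$ is a finite hereditary set containing the support of $\varphi_i$. By Proposition~\ref{P:linear}, $\cmax(\A)$ embeds in a product of RFD $\ca$-algebras.
\end{proof}

A group $G$ is \textit{weakly amenable with constant one} if the function $1$ is a pointwise limit of finitely supported, completely contractive multipliers of $\ca_r(G)$. Amenable groups have this property \cite[Section 12.3]{BO}, and so does the discrete group $\GL_2(k)$ for any field $k$ \cite{KL}.

\begin{corollary}\label{C:WA}
Let $P$ be an FDP submonoid of a group which is weakly amenable with constant one. Then $\Tl(P)^+$ has the CCAP and $\cmax(\Tl(P)^+)$ is RFD.
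\end{corollary}

\begin{proof}
Identify $\Tl(P)^+$ with its image under $L_p\mapsto L_p\otimes l_p$ and apply the multipliers of $\ca_r(G)$ to the second factor. This gives the CCAP, and Theorem~\ref{T:CCAP} applies.
\end{proof}

In the situation of Proposition~\ref{P:known}, $Q$ coacts on $\Tl(P)^+$ with finite dimensional spectral subspaces \cite[Theorem 5.7]{Kat}. Hence that proposition remains true without left reversibility, and with $H$ only weakly amenable with constant one. The CCAP can also be checked on the monoid alone.

\begin{example}
Let $F^+$ be the submonoid of Thompson's group $F$ generated by the standard generators $x_0,x_1,\dots$, which satisfy $x_jx_i=x_ix_{j+1}$ for $i<j$ \cite{CFP}. Its elements correspond to binary forests with finitely many carets, and their factorizations correspond to subforests, so $F^+$ has FDP.

Let $\psi(g)$ be the number of carets in the reduced tree diagram of $g\in F$. This is the displacement of a vertex in Farley's CAT(0) cube complex \cite{Far}, so $\psi$ is conditionally negative definite. If $\deg\colon F\to\bZ$ is the homomorphism with $\deg x_i=1$, then the functions
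\[
\varphi_N(g)=e^{-\psi(g)/N}\max\{0,\,1-|\deg g|/N\}
\]
are positive definite, equal $1$ at the identity, and converge pointwise to $1$. As in Corollary~\ref{C:WA}, they define completely contractive multipliers of $\Tl(F^+)^+$. Each $p\in F^+$ of degree $n\geq 1$ can be written as $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$, and then $\psi(p)\ge i_n$. So $\varphi_N$ is summable on $F^+$, and its multiplier is a limit of finite rank maps in the completely bounded norm. Thus $\Tl(F^+)^+$ has the CCAP and $\cmax(\Tl(F^+)^+)$ is RFD.
\end{example}

\section{Relative property (T) for tensor algebras}\label{S:rigid}

We write $A(\bD^d)$ for the polydisc algebra, $\mathbf 1$ for the point $(1,\dots,1)\in\bT^d$, and $z^m=z_1^{m_1}\cdots z_d^{m_d}$. Our substitute for the indicator function of a sector is
\[
h(\zeta,\omega)=\frac{\sqrt{1-\zeta}}{\sqrt{1-\zeta}+\sqrt{1-\omega}},\qquad \zeta,\omega\in\overline{\bD},
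\]
with the principal square root and with $h(1,1)=0$. Both square roots lie in the sector $|\arg|\le\pi/4$. Any two numbers $\alpha,\beta$ in that sector satisfy $\re(\alpha\bar\beta)\ge0$, and hence $|\alpha+\beta|\ge\max\{|\alpha|,|\beta|\}$. This gives the following properties.
\begin{itemize}
\item[(h1)] $h$ is the pointwise limit on $\overline{\bD}^2$ of a sequence in the unit ball of $A(\bD^2)$. (Add $1/n$ to the denominator.)
\item[(h2)] $0\le\re h\le1$.
\item[(h3)] If $\zeta\neq1$ and $|1-\omega|\le\eps^2|1-\zeta|$, then $|1-h(\zeta,\omega)|=|h(\omega,\zeta)|\le\eps$.
\end{itemize}

\begin{definition}
A finite family $(m_j,n_j;m_j',n_j')_{j=1}^k$ of quadruples of vectors in $\bN^d$ is \textit{rigid} if the function
\begin{equation}\label{E:H}
H(z)=\sum_{j=1}^k\Big(h(z^{m_j},z^{n_j})-h(z^{m_j'},z^{n_j'})\Big)
\end{equation}
satisfies $\re H(z)\ge\frac12$ for all $z\ne\mathbf1$ in some neighborhood of $\mathbf1$ in $\bT^d$.
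\end{definition}

\begin{lemma}\label{L:rigid}
Let $v_1,\dots,v_k,v_1',\dots,v_k'\in\bN^d$. Assume that every non-zero $\theta\in\bR^d$ has non-zero inner product with at least $k+1$ of these $2k$ vectors, counted with multiplicity. Let $(m_j,n_j;m_j',n_j')_{j=1}^k$ depend on $N\in\bN$ in such a way that the vectors
\[
m_j-Nv_j,\qquad n_j,\qquad m_j',\qquad n_j'-Nv_j'
\]
do not depend on $N$. Then the family is rigid for all large $N$.
\end{lemma}

\begin{proof}
The $(k+1)$-st largest of the numbers $|\langle v_j,\theta\rangle|$, $|\langle v_j',\theta\rangle|$ is a positive continuous function on the unit sphere, so it is bounded below there by some $\kappa>0$. Let $C>0$ bound the norms of the displayed vectors, let $\eps=1/(2k+2)$, and take $N$ with $2C\le\eps^2(N\kappa-C)$.

Let $z=(e^{i\theta_1},\dots,e^{i\theta_d})$, where $\theta\ne0$ is so small that
\[
\tfrac12|\langle w,\theta\rangle|\le|1-z^w|\le|\langle w,\theta\rangle|
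\]
for each of the $4k$ vectors $w$ in the family. If $|\langle v_j,\theta\rangle|\ge\kappa\|\theta\|$, then
\[
|1-z^{m_j}|\ge\tfrac12(N\kappa-C)\|\theta\|\qquad\text{and}\qquad|1-z^{n_j}|\le C\|\theta\| ,
\]
so $\re h(z^{m_j},z^{n_j})\ge1-\eps$ by (h3). In the same way, if $|\langle v_j',\theta\rangle|\ge\kappa\|\theta\|$, then $1-\re h(z^{m_j'},z^{n_j'})\ge1-\eps$. Thus $\re H(z)+k$ is a sum of $2k$ terms, which are non-negative by (h2), and at least $k+1$ of them are not smaller than $1-\eps$. Hence $\re H(z)\ge(k+1)(1-\eps)-k=\frac12$.
\end{proof}

For the rest of this section, $P$ is a submonoid of a group $G$ and $u_1,\dots,u_d\in P$ are commuting elements. We write $u^m=u_1^{m_1}\cdots u_d^{m_d}$.

\begin{definition}
A finite set $\cL\subseteq P$ is a \textit{linking set} for $u_1,\dots,u_d$ if there is a rigid family $(m_j,n_j;m_j',n_j')_{j=1}^k$ with the following property: for each $j$ there are $a,a'\in\cL$ and commuting $p,q\in P$ such that
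\begin{equation}\label{E:link}
pa=au^{m_j},\qquad qa=au^{n_j},\qquad pa'=a'u^{m_j'},\qquad qa'=a'u^{n_j'} .
\end{equation}
\end{definition}

\begin{theorem}[Relative property (T) for tensor algebras]\label{T:Kazhdan}
Let $\cL$ be a linking set for $u_1,\dots,u_d$. There is a constant $C$ with the following property. Let $\sigma$ be a representation of $\Tl(P)^+$, let $0<c\le1$ and $\eps>0$, and let $\xi,\eta$ be unit vectors with
\[
\|\sigma_{u_i}\xi-\xi\|\le\eps,\qquad\|\sigma_a\xi-c\eta\|\le\eps,\qquad\|\sigma_a^*\eta-c\xi\|\le\eps
\]
for all $i$ and all $a\in\cL$. Then $\|\xi-E\xi\|^2\le C\eps/c$, where $E$ is the projection onto the vectors fixed by $\sigma_{u_1},\dots,\sigma_{u_d}$.
\end{theorem}

\begin{proof}
The $L_{u_i}$ are restrictions of commuting unitaries, so they have a contractive $A(\bD^d)$ functional calculus with values in $\Tl(P)^+$. The same applies to any commuting tuple in $P$. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $\bT^d$ with
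\[
\int f\,d\mu=\langle f(\sigma_{u_1},\dots,\sigma_{u_d})\xi,\xi\rangle,\qquad f\in A(\bD^d).
\]
Apply this to $f(z)=\prod_i\frac1n(1+z_i+\dots+z_i^{n-1})$ and let $n\to\infty$. The mean ergodic theorem gives $\mu(\{\mathbf1\})=\langle E\xi,\xi\rangle$.

Fix $j$, let $a,a',p,q$ satisfy (\ref{E:link}), and let $f$ be in the unit ball of $A(\bD^2)$. Then $\sigma_af(\sigma_{u^{m_j}},\sigma_{u^{n_j}})=f(\sigma_p,\sigma_q)\sigma_a$, and so
\[
\langle f(\sigma_{u^{m_j}},\sigma_{u^{n_j}})\xi,\sigma_a^*\eta\rangle=\langle f(\sigma_p,\sigma_q)\sigma_a\xi,\eta\rangle .
\]
It follows that
\[
\Big|\int f(z^{m_j},z^{n_j})\,d\mu-\langle f(\sigma_p,\sigma_q)\eta,\eta\rangle\Big|\le2\eps/c .
\]
Using $a'$, we get the same estimate for $(m_j',n_j')$. Hence
\[
\Big|\int\big(f(z^{m_j},z^{n_j})-f(z^{m_j'},z^{n_j'})\big)\,d\mu\Big|\le4\eps/c .
\]
By (h1) and dominated convergence this also holds with $h$ in place of $f$. So the function $H$ of (\ref{E:H}) satisfies $|\int H\,d\mu|\le4k\eps/c$.

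Now $H$ is bounded, $H(\mathbf1)=0$, and $\re H\ge\frac12$ on a punctured neighborhood of $\mathbf1$. So there is a constant $C_0$, depending only on the rigid family, such that
\[
1_{\bT^d\setminus\{\mathbf1\}}(z)\le2\re H(z)+C_0\sum_{i=1}^d\re(1-z_i),\qquad z\in\bT^d .
\]
Integration gives $\|\xi-E\xi\|^2=1-\mu(\{\mathbf1\})\le8k\eps/c+C_0d\eps$.
\end{proof}

Fixed vectors are useful because of the next lemma, which adapts the mechanism of Hartz's example \cite{Har}.

\begin{lemma}\label{L:trace}
Let $s,t,u,x\in P$ satisfy $tu=ut$ and $sxt=xu$. Let $\sigma$ be a representation of $\Tl(P)^+$ with values in a von Neumann algebra which has a faithful tracial state $\tau$. Then $\|\sigma_x\zeta\|\le\|\sigma_t^*\zeta\|$ for every vector $\zeta$ fixed by $\sigma_u$.
\end{lemma}

\begin{proof}
The projection $E_u$ onto the fixed vectors of $\sigma_u$ is the strong limit of the Ces\`aro means of $\sigma_u$. So it lies in the von Neumann algebra and commutes with $T=\sigma_t$. Put $X=\sigma_xE_u$. Then $\sigma_sXT=\sigma_{xu}E_u=X$, and since $\sigma_s$ is a contraction,
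\[
\tau(XX^*)\le\tau(XTT^*X^*).
\]
As $\tau$ is faithful and $I-TT^*\ge0$, we get $X(I-TT^*)=0$. Therefore $\sigma_x\zeta=X\zeta=XTT^*\zeta$.
\end{proof}

We need representations which satisfy the hypotheses of Theorem~\ref{T:Kazhdan} but violate the inequality of Lemma~\ref{L:trace}. Let $P$ act on a set $Z$ by injective maps, and let $V_p\delta_z=\delta_{pz}$ be the induced isometries on $\ell^2(Z)$. We call $Z$ \textit{admissible} if $L_p\mapsto V_p$ extends to a representation of $\Tl(P)^+$. Invariant subsets and increasing unions of admissible $P$-sets are admissible.

\begin{lemma}\label{L:coset}
If $R$ is the subgroup of $G$ generated by $u_1,\dots,u_d$, then $PR/R$ is admissible.
\end{lemma}

\begin{proof}
Let $w=u_1\cdots u_d$. The set $PR$ is the increasing union of the sets $Pw^{-n}$, each of which is isomorphic to $P$ as a left $P$-set. So $PR$ is admissible. Choose a representative $\tilde z$ of each $z\in PR/R$ and a F\o lner sequence $(F_n)$ in the abelian group $R$. The isometries
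\[
W_n\colon\ell^2(PR/R)\longrightarrow\ell^2(PR),\qquad W_n\delta_z=|F_n|^{-1/2}1_{\tilde zF_n},
\]
satisfy $\|l_pW_n\delta_z-W_n\delta_{pz}\|\to0$, because $p\tilde z\in\widetilde{pz}R$. Thus $V_p$ is the strong limit of $W_n^*l_pW_n$, and the conclusion follows.
\end{proof}

\begin{theorem}\label{T:criterion}
Let $\cL$ be a linking set for $u_1,\dots,u_d$. Let $u$ be one of the $u_i$, and let $s,t,x\in P$ satisfy
\[
tu=ut\qquad\text{and}\qquad sxt=xu .
\]
Let $Z$ be an admissible $P$-set, let $o\in Z$ be fixed by every $u_i$, and put $O=\cL o$. Assume that
\begin{itemize}
\item[\textup{(i)}] for each $p\in P$, the set $pO$ is either contained in $O$ or disjoint from $O$;
\item[\textup{(ii)}] if $a\in\cL$, $z\in Z$ and $az\in O$, then $z=o$;
\item[\textup{(iii)}] $o\notin tZ$ and $xo\notin PO$.
\end{itemize}
Then $\cmax(\Tl(P)^+)$ has no faithful tracial state. In particular, if $P$ is countable, it is not RFD.
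\end{theorem}

\begin{proof}
The subspace
\[
\cN=\cspan\{\delta_{pz}-\delta_{pz'}\mid p\in P,\ z,z'\in O\}
\]
of $\ell^2(Z)$ is invariant, so compression to $\cN^\perp$ gives a representation $\pi$ of $\Tl(P)^+$. Put $c=|O|^{-1/2}$, $\xi=\delta_o$ and $\eta=c1_O$. By (i), $\eta\in\cN^\perp$. By (ii), $V_a^*\eta=c\xi$ for $a\in\cL$, and so $\xi\in\cN^\perp$ as well. We also have $\delta_{ao}-c\eta\in\cN$ for $a\in\cL$. Finally, (iii) gives $V_t^*\xi=0$ and $\delta_{xo}\in\cN^\perp$. Altogether,
\begin{equation}\label{E:pi}
\pi_{u_i}\xi=\xi,\quad\pi_a\xi=c\eta,\quad\pi_a^*\eta=c\xi,\quad\pi_t^*\xi=0,\quad\|\pi_x\xi\|=1 .
\end{equation}

Suppose that $\cmax(\Tl(P)^+)$ has a faithful tracial state, and let $\sigma$ be an infinite multiple of its GNS representation. Then $\sigma$ is faithful, and it generates a von Neumann algebra with a faithful tracial state. The vector states of $\sigma$ form a convex set, which is weak-$*$ dense in the state space because $\sigma$ is faithful. Hence there is a net of unit vectors $\xi_\nu$ with
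\[
\|\sigma(b)\xi_\nu\|\longrightarrow\|\pi(b)\xi\|\qquad\text{for all }b\in\cmax(\Tl(P)^+).
\]
Fix $a_0\in\cL$. Since $\|\sigma_{a_0}\xi_\nu\|\to c$, we may define $\eta_\nu=\sigma_{a_0}\xi_\nu/\|\sigma_{a_0}\xi_\nu\|$. By (\ref{E:pi}), the vectors $\xi_\nu,\eta_\nu$ satisfy the hypotheses of Theorem~\ref{T:Kazhdan} with errors tending to zero, and so $\|\xi_\nu-E\xi_\nu\|\to0$. Lemma~\ref{L:trace} gives $\|\sigma_xE\xi_\nu\|\le\|\sigma_t^*E\xi_\nu\|$. In the limit we obtain $\|\pi_x\xi\|\le\|\pi_t^*\xi\|$, which contradicts (\ref{E:pi}).
\end{proof}

\section{The finite divisor property does not suffice}\label{S:negative}

Let $M_n(\bN)^\times\subseteq\GL_n(\bQ)$ be the monoid of non-singular matrices with entries in $\bN$. If $p=qr$ in $M_n(\bN)^\times$, then no entry of $q$ or $r$ exceeds the largest entry of $p$, because $q$ has no zero column and $r$ has no zero row. So every submonoid of $M_n(\bN)^\times$ has FDP. For $i\ne j$, let $e_{ij}$ be the elementary matrix obtained from the identity by placing $1$ in position $(i,j)$.

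\begin{theorem}\label{T:SLn}
Let $P=\SL_n(\bN)$ or, more generally, let $P$ be any submonoid of $M_n(\bN)^\times$ containing the elementary matrices $e_{ij}$. If $n\le2$, then $\cmax(\Tl(P)^+)$ is RFD. If $n\ge3$, then $\cmax(\Tl(P)^+)$ has no faithful tracial state and is not RFD.
\end{theorem}

\begin{proof}
The case $n\le2$ follows from Corollary~\ref{C:WA}. Let $n\ge3$, and embed $\GL_3(\bQ)$ in $\GL_n(\bQ)$ as the upper left block. For a row vector $w\in\bZ^2$ and $g\in\SL_2(\bZ)$, put
\[
[w,g]=\begin{pmatrix}1&w\\0&g\end{pmatrix},\qquad\hat g=[0,g].
\]
Let $u_1=e_{12}$ and $u_2=e_{13}$, so that $u^w=[w,I]$ and
\begin{equation}\label{E:rows}
u^w\hat g=\hat g\,u^{wg}.
\end{equation}
The monoid $\SL_2(\bN)$ is free on $\alpha=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Consider the following four words of length $N+2$:
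\begin{align*}
g_1&=\alpha^N\beta\alpha=\begin{pmatrix}N+1&2N+1\\1&2\end{pmatrix},&
g_1'&=\beta^{N+1}\alpha=\begin{pmatrix}1&1\\N+1&N+2\end{pmatrix},\\
g_2&=\alpha^N\beta^2=\begin{pmatrix}2N+1&N\\2&1\end{pmatrix},&
g_2'&=\beta^{N+2}=\begin{pmatrix}1&0\\N+2&1\end{pmatrix}.
\end{align*}
Let $m_j,n_j$ be the rows of $g_j$, and let $m_j',n_j'$ be the rows of $g_j'$. Lemma~\ref{L:rigid} applies with $k=2$ and
\[
v_1=(1,2),\qquad v_2=(2,1),\qquad v_1'=(1,1),\qquad v_2'=(1,0),
\]
since no two of these vectors are parallel. Fix $N$ for which the family is rigid. By (\ref{E:rows}), the set $\cL=\{\hat g_1,\hat g_2,\hat g_1',\hat g_2'\}$ is a linking set for $u_1,u_2$, with $p=u_1$ and $q=u_2$ in (\ref{E:link}).

Put $s=u=e_{13}$, $t=e_{23}=\hat\alpha$ and $x=e_{21}$. Then $tu=ut$, and $sxt=xu$ is the Heisenberg relation
\[
e_{13}e_{21}e_{23}=e_{21}e_{13}.
\]
Let $R=\{u^w\mid w\in\bZ^2\}$, $Z=PR/R$ and $o=R$. By Lemma~\ref{L:coset}, it remains to check conditions (i)--(iii) of Theorem~\ref{T:criterion}. Let $p\in P$ and $\hat g,\hat g'\in\cL$.

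(i) If $p\hat gR=\hat g'R$, then $p=[w,g'g^{-1}]$ for some $w$, and so $g'g^{-1}\in\SL_2(\bN)$. Since $g$ and $g'$ have the same length, $g=g'$ and $p\in R$. By (\ref{E:rows}), $p$ then fixes every point of $O$.

(ii) If $\hat gpR=\hat g'R$, then $p=[w,g^{-1}g']$ for some $w$, and the same argument gives $p\in R$.

(iii) If $tpR=R$, then $p=[w,\alpha^{-1}]$ for some $w$, and this matrix has a negative entry. If $p\hat gR=xR$, then $p=xr\hat g^{-1}$ for some $r\in R$. The third row of $xr$ is that of the identity matrix, so $p$ has the same third row as $\hat g^{-1}$. That row contains the negative of the lower left entry of $g$, and this entry is positive for each of our four matrices. Both cases are therefore impossible.
\end{proof}

We next show that a linking set can be built from any paradoxical decomposition. By an \textit{amenable-by-$\Gamma$} (respectively \textit{metabelian-by-$\Gamma$}) group we mean a group with an amenable (respectively metabelian) normal subgroup whose quotient is isomorphic to $\Gamma$.

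\begin{theorem}\label{T:amen}
For a discrete group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\Gamma$ is amenable.
\item[\textup{(b)}] $\cmax(\Tl(P)^+)$ is RFD for every FDP submonoid $P$ of every amenable-by-$\Gamma$ group.
\item[\textup{(c)}] $\cmax(\Tl(P)^+)$ has a faithful tracial state for every finitely generated, left reversible, FDP submonoid $P$ of every metabelian-by-$\Gamma$ group.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{C:WA} shows that (a) implies (b), and (b) clearly implies (c). Assume that $\Gamma$ is not amenable. We construct a monoid which violates (c).

\smallskip
\noindent\textit{Step 1: a rigid family.} By Tarski's theorem there are pairwise disjoint sets $Y_1',\dots,Y_k'\subseteq\Gamma$ and elements $\gamma_j\in\Gamma$ such that the sets $Y_j=\gamma_jY_j'$ cover each point of $\Gamma$ twice. Each point then belongs to at least $k+1$ of the $2k$ sets $Y_j$ and $\Gamma\setminus Y_j'$. Let $X_1,\dots,X_d$ be the atoms of the Boolean algebra that these sets generate. For a union $Y$ of atoms and an integer $l\ge1$, let $v(Y,l)\in\bN^d$ have $i$-th coordinate $l^i$ if $X_i\subseteq Y$, and $0$ otherwise.

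Let $\theta\in\bR^d$ have $\theta_i\ne0$. If $X_i\subseteq Y$, then $l\mapsto\langle v(Y,l),\theta\rangle$ is a non-zero polynomial, and it has at most $d$ roots. Put $\Lambda=(k+1)d+1$. Then $\theta$ has non-zero inner product with at least $(k+1)(\Lambda-d)=k\Lambda+1$ of the $2k\Lambda$ vectors $v(Y_j,l)$ and $v(\Gamma\setminus Y_j',l)$, where $1\le j\le k$ and $1\le l\le\Lambda$. By Lemma~\ref{L:rigid} we can fix $N\geq 1$ so that the $k\Lambda$ quadruples
\begin{equation}\label{E:quad}
(m,n;m',n')=\big(Nv(Y_j,l),\ v(\Gamma\setminus Y_j,1);\ v(Y_j',1),\ Nv(\Gamma\setminus Y_j',l)\big)
\end{equation}
form a rigid family.

\smallskip
\noindent\textit{Step 2: the monoid.} Let $B=\bQ\rtimes\bQ_{>0}$ be the $ax+b$ group with $a>0$, and let $W=B^\Gamma\rtimes\Gamma$ be the unrestricted wreath product. It acts by conjugation on its abelian normal subgroup $D=\bQ^\Gamma$, through translations and multiplications by strictly positive functions. Let $u_i\in D$ be the indicator function of $X_i$. For each quadruple (\ref{E:quad}), the non-negative functions $u^{m'},u^{n'}$ have supports $Y_j'$ and $\Gamma\setminus Y_j'$, while $u^m,u^n$ have supports $Y_j$ and $\Gamma\setminus Y_j$. Translating by $\gamma_j$ and then rescaling pointwise, we find $w_{j,l}\in W$ with
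\begin{equation}\label{E:conj}
w_{j,l}\,u^{m'}w_{j,l}^{-1}=u^m,\qquad w_{j,l}\,u^{n'}w_{j,l}^{-1}=u^n .
\end{equation}
Let $K=\bZ^2\rtimes\bZ/2$, where the involution $\iota$ exchanges the generators $t,t'$ of $\bZ^2$. Let $\langle y\rangle$ be infinite cyclic, and put
\[
G=W\times K\times\langle y\rangle .
\]
The normal subgroup $B^\Gamma\times K\times\langle y\rangle$ is metabelian, and the quotient is $\Gamma$. We call the exponent of $y$ the \textit{degree}. Put
\[
x=\iota y,\qquad s=u_1t'^{-1},\qquad\cL=\{y\}\cup\{w_{j,l}\,y\mid 1\le j\le k,\ 1\le l\le\Lambda\},
\]
and let $P$ be the monoid generated by the two finite sets
\[
S_0=\{u_1,\dots,u_d,s,t\},\qquad S_+=\cL\cup\{x\}\cup\big\{y^2g^{-1}\mid g\in S_0\cup\cL\cup\{x\}\big\}.
\]
The elements of $S_0$ have degree zero, and those of $S_+$ have positive degree. We have $tu_1=u_1t$ and $sxt=xu_1$. By (\ref{E:conj}), $\cL$ is a linking set for $u_1,\dots,u_d$: in (\ref{E:link}) take $a=y$, $a'=w_{j,l}\,y$, $p=u^m$ and $q=u^n$.

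The element $y\in P$ is central, and the group generated by $P$ is the increasing union
\begin{equation}\label{E:union}
G_0=\bigcup_{n\in\bN}Py^{-n}.
\end{equation}
So every principal right ideal of $P$ contains all large powers of $y$, and $P$ is left reversible.

\smallskip
\noindent\textit{Step 3: $P$ has FDP.} It is enough to show that each $p\in P$ is represented by only finitely many words in $S_0\cup S_+$. The degree of $p$ leaves finitely many possibilities for the sequence $g_1,\dots,g_n$ of letters from $S_+$ in such a word. Fix one of them. Then $p(g_1\cdots g_n)^{-1}$ is the product, in the abelian normal subgroup $D\times\bZ^2$, of the remaining letters, each conjugated by one of the elements $g_1\cdots g_j$, $0\le j\le n$. Each letter $u_i$ or $s$ contributes to the $D$-component a non-zero, non-negative function from a finite list, while $t$ contributes nothing. So the number of letters $u_i$ and $s$ is bounded. The sum of the two coordinates of the $\bZ^2$-component is the number of letters $t$ minus the number of letters $s$. So the number of letters $t$ is bounded too.

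\smallskip
\noindent\textit{Step 4: the $P$-set.} By (\ref{E:union}), $G_0$ is admissible, and hence so is $G$, which is a disjoint union of copies of $G_0$. Since $B^\Gamma$ is amenable, the representation of $G$ on $\ell^2(G/B^\Gamma)$ is weakly contained in the regular representation. Therefore $G/B^\Gamma=\Gamma\times K\times\langle y\rangle$ is admissible. Let $Z$ be the image of $P$ in this group, and let $o$ be the identity.

The elements of degree zero in $Z$ are the $t^it'^{-j}$ with $i,j\in\bN$, and $O\subseteq\Gamma\times\{e\}\times\{y\}$. So if $z\in Z$ and either $zO$ or $Oz$ meets $O$, then $z=o$. This proves conditions (i) and (ii) of Theorem~\ref{T:criterion}. Condition (iii) holds because $t^{-1}\notin Z$, and because the elements of degree one in $PO$ have their $K$-component in $\bZ^2$. Hence $\cmax(\Tl(P)^+)$ has no faithful tracial state.
\end{proof}

In \cite[Corollary 5.9]{Kat}, an FDP monoid is assumed to be left reversible and to lie in an amenable group. Theorem~\ref{T:amen} shows that the first assumption can be removed and the second cannot.

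Free monoids suggest one more possibility, namely that nuclearity of $\Tl(P)$ could replace amenability of the group, at least when $P$ has a simple ideal structure. Our last result rules this out. Recall that $P$ is \textit{right LCM} if the intersection of two principal right ideals is either empty or principal. Such monoids satisfy the independence condition assumed in \cite{CD}.

\begin{theorem}\label{T:LCM}
There is a finitely presented right LCM submonoid $P$ of a group such that $P$ has FDP and no non-trivial units, $\Tl(P)$ is nuclear, and $\cmax(\Tl(P)^+)$ has no faithful tracial state.
\end{theorem}

\begin{proof}
Let $f_1,f_2,f_3$ be the standard basis of $\bZ^3$, with indices modulo $3$, and put $v_{i,l}=f_{i+1}+lf_{i+2}$ for $1\le i,l\le3$. A coordinate plane contains three of these nine vectors, and any other plane through the origin contains at most one for each $i$. By Lemma~\ref{L:rigid} we can fix $N\geq 1$ so that the nine quadruples $(Nv_{i,l},f_i;f_i,Nv_{i,l})$ form a rigid family. Let $\Pi$ be the set of the eighteen pairs $(Nv_{i,l},f_i)$ and $(f_i,Nv_{i,l})$. The two vectors in each pair are non-zero and have disjoint supports.

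Let $G$ be the group with seven commuting generators $u_1,u_2,u_3,t,r_1,r_2,s$, further generators $x$ and $a_{m,n}$ for $(m,n)\in\Pi$, and the relations
\begin{equation}\label{E:pres}
r_1a_{m,n}=a_{m,n}u^m,\qquad r_2a_{m,n}=a_{m,n}u^n,\qquad sxt=xu_1 .
\end{equation}
This is a multiple HNN extension of $\bZ^7$ with stable letters $a_{m,n}$ and $x$, where $x^{-1}sx=u_1t^{-1}$. Let $P$ be the submonoid generated by all the listed generators. Let $\deg\colon G\to\bZ$ be the homomorphism that counts stable letters. The elements of degree zero in $P$ form a copy of $\bN^7$, so $P$ has no non-trivial units.

\smallskip
\noindent\textit{Step 1: a normal form.} Let $M_+\cong\bN^4$ be the monoid generated by $u_1,u_2,u_3,t$, and let $M_-\cong\bN^3$ be the monoid generated by $r_1,r_2,s$. Let $\Sigma\subseteq P$ consist of the products $\ell bg$ with $\ell\in M_-$, $b$ a stable letter and $g\in M_+$. Using only the commutation relations, every word of degree $k$ in the generators can be rewritten as
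\begin{equation}\label{E:nf}
p=p_0p_1\cdots p_kp_{k+1},\qquad p_0\in M_+,\quad p_1,\dots,p_k\in\Sigma,\quad p_{k+1}\in M_- .
\end{equation}
The factors are determined by $p$, even if $p_0$ is allowed to lie in the group $\langle M_+\rangle$. This is clear for $k=0$. For $k\ge1$, compare two factorizations, with $p_1=\ell bg$ and $p_1'=\ell'b'g'$. Britton's lemma \cite[Section IV.2]{LS} shows that $b=b'$ and that $(p_0'\ell')^{-1}p_0\ell$ lies in the associated subgroup $\langle r_1,r_2\rangle$ or $\langle s\rangle$ of $b$. Hence $p_0=p_0'$ and $p_1'^{-1}p_1\in\langle M_+\rangle$. We cancel $p_0'p_1'$ and conclude by induction.

Identify $\langle M_+\rangle$ with $\bZ^4$, ordered coordinatewise, with the exponent of $t$ as the fourth coordinate. By (\ref{E:pres}) and Britton's lemma, the elements of $\Sigma$ are, without repetition,
\[
s^ka_{m,n}g\quad(k\in\bN,\ g\in\bN^4)\qquad\text{and}\qquad r_1^ir_2^jxg\quad(i,j\in\bN,\ g\in\Omega),
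\]
where
\[
\Omega=\bigcup_{k\in\bN}(u_1t^{-1})^kM_+=\{g\in\bZ^4\mid g_1,g_2,g_3\ge0,\ g_1+g_4\ge0\}.
\]
For $\ell=r_1^ir_2^js^k\in M_-$, the set $\ell\Sigma$ consists of
\begin{equation}\label{E:lSigma}
\begin{aligned}
&s^{k'}a_{m,n}g&&\text{with }k'\ge k,\ g\ge(im+jn,0),\\
&r_1^{i'}r_2^{j'}xg&&\text{with }i'\ge i,\ j'\ge j,\ g\in\Omega,\ g_1\ge k .
\end{aligned}
\end{equation}
In particular, each element of $\Sigma$ has only finitely many expressions $\ell bg$. By the uniqueness of (\ref{E:nf}), each element of $P$ is represented by finitely many words, so $P$ has FDP. Any two expressions $\ell bg$ of the same element are connected by the commutation relations, the first two relations in (\ref{E:pres}), and the consequence $s^kxt^k=xu_1^k$ of the third. So the defining relations of $G$ also present the monoid $P$.

\smallskip
\noindent\textit{Step 2: $P$ is right LCM.} Write $\vee$ for the coordinatewise maximum. The description of $\Sigma$ and (\ref{E:lSigma}) give the following facts, for $\ell,\ell'\in M_-$ and $q,q'\in\Sigma$.
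\begin{itemize}
\item[(1)] $qM_+\cap q'M_+$ is empty or equals $q''M_+$ for some $q''\in\Sigma$. The same holds with $M_+$ in place of $\Sigma$.
\item[(2)] $\ell\Sigma\cap\ell'\Sigma=(\ell\vee\ell')\Sigma$. Here we use that $m$ and $n$ have disjoint supports.
\item[(3)] $\ell\Sigma\cap qM_+$ is empty or equals $q''M_+$ for some $q''\in\Sigma$.
\end{itemize}
For $p$ as in (\ref{E:nf}), the ideal $pP$ consists of the elements $q$ of degree at least $k$ whose factors satisfy
\[
q_i=p_i\ \ (i<k),\qquad q_k\in p_kM_+,\qquad q_{k+1}\in p_{k+1}(\Sigma\cup M_-).
\]
Let $p'$ have degree $k'\ge k$, and suppose that $pP\cap p'P\ne\emptyset$. If $k'=k$, the intersection is principal by (1) and (2). If $k'=k+1$, it is principal by (3). If $k'\ge k+2$, it equals $p'P$. In each case its generator has degree $\max\{k,k'\}$.

\smallskip
\noindent\textit{Step 3: $\Tl(P)$ is nuclear.} We follow the standard argument for a degree map that preserves least common multiples; compare \cite{LR}. The product $L_p^*L_q$ is zero if $pP\cap qP=\emptyset$, and it is $L_{p^{-1}w}L_{q^{-1}w}^*$ if $pP\cap qP=wP$. So the operators $L_pL_q^*$ span a dense subspace of $\Tl(P)$. The degree defines a gauge action of $\bT$, whose fixed point algebra is the closed span of the subspaces
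\[
B_k=\cspan\{L_pL_q^*\mid\deg p=\deg q=k\}.
\]
By Step 2, $B_kB_{k'}\subseteq B_{\max\{k,k'\}}$. The algebra $B_0$ is generated by seven doubly commuting isometries. It is therefore a quotient of a tensor power of the classical Toeplitz algebra, and so it is nuclear. The space $\cspan\{L_pb\mid\deg p=k,\ b\in B_0\}$ is a $B_k$-$B_0$ imprimitivity bimodule, so $B_k$ is nuclear. Since $B_k$ is an ideal of $B_0+\dots+B_k$, these sums are nuclear by induction. Hence the fixed point algebra is nuclear, and so is $\Tl(P)$ by \cite[Theorem 4.5.2]{BO}.

\smallskip
\noindent\textit{Step 4: there is no faithful trace.} By (\ref{E:pres}), the set $\cL=\{a_{m,n}\mid(m,n)\in\Pi\}$ is a linking set for $u_1,u_2,u_3$, with $p=r_1$ and $q=r_2$. Let $R=\langle u_1,u_2,u_3\rangle$, $Z=PR/R$ and $o=R$. Let $p\in P$ and $a,a'\in\cL$. If $paR=a'R$, then $\deg p=0$ and Britton's lemma gives $p\in\langle r_1,r_2\rangle$, so $p$ fixes every point of $O$. If $apR=a'R$, then $a=a'$ and $p\in R$. We have $tp\notin R$, because the elements of degree zero in $P$ have non-negative exponent of $t$. Finally $paR\ne xR$, by comparing the exponent sums of the stable letter $a$. Lemma~\ref{L:coset} and Theorem~\ref{T:criterion} complete the proof.
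\end{proof}

By Theorem~\ref{T:CCAP} and Corollary~\ref{C:WA}, the tensor algebras of all the counterexamples in this section fail the CCAP, and none of these monoids embeds in an amenable group. Monoids with nuclear $\ca$-algebra that embed in no amenable group were constructed earlier by Dor-On and Li \cite{DL}.

\section{Concluding remarks and open problems}

\noindent(i) In Corollary~\ref{C:WA}, FDP cannot be weakened to residual finite dimensionality of the tensor algebra, even inside a virtually abelian group. No rigidity is needed for this, since the relation behind Hartz's example can be imposed directly.

\begin{example}
Let $G=\langle t,x\mid txt=x\rangle$ be the fundamental group of the Klein bottle, and let $P$ be the submonoid generated by $t$ and $x$. The element $x^2$ is central and $G=\bigcup_nPx^{-2n}$. Hence $\Tl(P)^+$ embeds completely isometrically in the subhomogeneous algebra $\ca_r(G)$, and so it is RFD. If $\cmax(\Tl(P)^+)$ had a faithful tracial state, then Lemma~\ref{L:trace}, with $s=t$ and $u=e$, would give $\sigma_x^*\sigma_x\le\sigma_t\sigma_t^*$ in a faithful $*$-representation $\sigma$, and hence in every representation. This fails in the left regular representation, where $L_x$ is an isometry and $L_t$ is not surjective.
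\end{example}

\noindent(ii) We do not know whether the CCAP is necessary in Theorem~\ref{T:CCAP}.

\begin{problem}
Let $P$ be an FDP submonoid of a group, and suppose that $\cmax(\A)$ is RFD for every operator algebra $\A$ with an RFD coaction of $P$. Must $\Tl(P)^+$ have the CCAP?
\end{problem}

Submonoids of hyperbolic groups with property (T) seem to be a natural test case.

\end{document}
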